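\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact electron--hole asymmetry of the self-energy in the planar $t$--$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-energy $\Sigma({\bf k},\omega)$ of the square-lattice $t$--$J$ model is bounded rigorously, uniformly in system size and temperature. Let $J>0$, $J\ne2t$, and let the hole concentration $c_h$ be small. At every ${\bf k}$ the integral of $|{\rm Im}\Sigma|$ over the hole side is of order $t^2$, and is fixed to leading order by three static spin correlations. The integral over the electron side is $O(t^2c_h^\theta)$ at every ${\bf k}$, for any $\theta<1/3$. Its zone average is $O(t^2c_h)$, and this order is attained at $T=0$. A further inequality, valid at any doping, shows that a large Fermi surface forces hole-side damping. In particular, a marginal Fermi liquid law outside such a surface needs a slope that diverges as $c_h\to0$.
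\end{abstract}
\maketitle

Photoemission on doped cuprates finds broad lines on a large incoherent background. Their widths are often described by the marginal Fermi liquid (MFL) law $|{\rm Im}\Sigma|\propto|\omega|$ \cite{varma}. In a doped Mott insulator no symmetry relates these removal spectra to those for adding an electron. Jakli\v c and Prelov\v sek \cite{jp} computed both for the $t$--$J$ model on 16 and 18 sites, at $J=0.3t$ and $c_h\approx0.11$--$0.19$. At each available ${\bf k}$ they found that $|{\rm Im}\Sigma|$ reaches several $t$ for $\omega<0$ and is much smaller for $\omega>0$. For some momenta near or inside the Fermi surface (FS), the hole side was close to linear in $\omega$.

Asymmetric spectra have since been obtained on larger clusters \cite{zemljic}, in cluster perturbation theory \cite{wang} and on cylinders of width four \cite{ulaga}. An asymmetric self-energy also follows from decoupled equations of motion \cite{eom}, where it is traced to the small weight of the electron part. It appears as well in large-$N$ expansions \cite{yamase}, in the extremely correlated Fermi liquid theory \cite{shastry} and in dynamical mean-field theory \cite{zitko}. The exact statements known to us for the plane concern the total weights of the two parts \cite{randeria}, their moments \cite{br,khatami}, and the integral of ${\rm Im}\Sigma$ over all frequencies \cite{vilk}. They do not say how the damping is divided between the two sides. Small spectral weight does not settle this by itself, since $\Sigma$ is largest where the Green's function nearly vanishes.

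Our aim is to prove the asymmetry for lattices of arbitrary size, at all momenta and temperatures, and to find its dependence on doping. The tool is a pair of one-sided inequalities between the spectral function and the self-energy, which hold at any doping. The asymmetry itself is proved for small $c_h$. We do not derive the linear law, but we obtain an exact restriction on it.

The Hamiltonian is
\begin{equation}
H=H_t+H_J=-t\sum_{\langle ij\rangle s}(\tilde c^\dagger_{js}\tilde c_{is}+{\rm H.c.})
+J\sum_{\langle ij\rangle}({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j),\qquad t,J>0,
\end{equation}
with no double occupancy, on a torus of $N=L^2$ sites with even $L\ge10$. We put $h_i=1-n_i$ and $c_h=\langle h_i\rangle$. For $T>0$ averages are grand canonical. At $T=0$ we allow any mixture of ground states of $H-\mu\sum_in_i$ that commutes with $\sum_in_i$ and is invariant under translations and rotations by $\pi/2$. The spin-averaged Green's function is
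\begin{equation}
G({\bf k},z)=-\frac i2\sum_s\int_0^\infty d\tau\,e^{i(z+\mu)\tau}
\langle\{\tilde c_{{\bf k}s}(\tau),\tilde c^\dagger_{{\bf k}s}\}\rangle
=\alpha\int\frac{a_{\bf k}(dx)}{z-x},\qquad\alpha=\frac{1+c_h}2 .
\end{equation}
Here $a_{\bf k}=a^+_{\bf k}+a^-_{\bf k}$ is a probability measure, split into its addition and removal parts. For $T>0$ one has $a^+=e^{x/T}a^-$, and at $T=0$ the part $a^\pm$ is supported on $\pm x\ge0$. In both cases $a\le2a^+$ on $x>0$.

As in Ref.~\cite{jp} we define $\Sigma=z-1/G$. Let $\xi_{\bf k}$ and $V_{\bf k}$ be the mean and the variance of $a_{\bf k}$. The standard representation of $1/G$ reads
\begin{equation}
\frac{\alpha}{G({\bf k},z)}=z-\xi_{\bf k}-\int\frac{\sigma_{\bf k}(dx)}{z-x},
\qquad|{\rm Im}\Sigma({\bf k},\omega)|\,d\omega=\frac\pi\alpha\,\sigma_{\bf k}(d\omega),
\label{rep}
\end{equation}
where $\sigma_{\bf k}\ge0$ has total mass $V_{\bf k}$. We measure the damping on the two sides by
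\begin{equation}
S_+({\bf k})=\int_{\omega>0}|{\rm Im}\Sigma|\,d\omega,\qquad
S_-({\bf k})=\int_{\omega\le0}|{\rm Im}\Sigma|\,d\omega ,
\end{equation}
poles included. An overbar denotes the average over the Brillouin zone.

Let $P_{ij}=\frac12+2{\bf S}_i\cdot{\bf S}_j$, which exchanges the spins of two occupied sites. Let $p_1,p_2,p_3$ be its averages at the separations $(1,0),(1,1),(2,0)$. With $g_e=J/2-t\cos k_e$ we define
\begin{equation}
W_{\bf k}=\sum_{e=x,y}\Big[g_e^2(1+2p_1+p_3-4p_1^2)+t^2\sin^2k_e\,(3-2p_1-p_3)\Big]
+4g_xg_y(2p_1+p_2-1-2p_1^2).
\label{W}
\end{equation}

{\it Theorem 1.} Fix $J/t>0$ and $0<\theta<1/3$. There are $c_0,C,\kappa>0$, depending on nothing else, such that for $0<c_h\le c_0$ and all $L$, $T$ and ${\bf k}$,
\begin{align}
&S_+({\bf k})\le Ct^2c_h^\theta,\qquad\overline{S_+}\le Ct^2c_h,\label{electron}\\
&|S_-({\bf k})-2\pi W_{\bf k}|\le Ct^2c_h^\theta,\label{hole}\\
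&W_{\bf k}\ge\max\Big\{t^2(\sin^2k_x+\sin^2k_y),\ \frac{(t-J/2)^2}{256}\Big\}-Ct^2c_h .\label{Wlow}
\end{align}
At $T=0$ the maximum in Eq.~(\ref{Wlow}) may be doubled, and
\begin{equation}
\overline{S_+}\ge\kappa t^2c_h .\label{sharp}
\end{equation}

For $J\ne2t$, and so for $J=0.3t$, the ratio $S_+/S_-$ therefore vanishes uniformly in ${\bf k}$ as $c_h\to0$. In the ground state $\overline{S_-}/\overline{S_+}$ has the exact order $1/c_h$. In the proofs we set $t=1$. The positive constants $C,\kappa$ may change from line to line, but never depend on $L,T,\mu,{\bf k}$.

We begin with two inequalities that use only Eq.~(\ref{rep}), and drop the index ${\bf k}$.

{\it Lemma.} (a) In a finite system, for every threshold $E$,
\begin{equation}
\sigma(x>E)\le\int_{x>E}\big[(x-\xi)^2+V\big]\,a(dx).\label{one}
\end{equation}
(b) In a finite or infinite system, suppose that $\int\sigma(dx)/|x|<\infty$ and $D=\alpha\Sigma(0)>0$. Then
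\begin{equation}
a(x>0)\ge\zeta,\qquad\text{where}\qquad
\frac1\zeta=1+\int_{x<0}\frac{\sigma(dx)}{|x|\,(|x|+\zeta D)} .\label{two}
\end{equation}
The last equation has a unique solution $\zeta\in(0,1]$, because $\zeta$ times its right side increases from zero to at least one.

To prove the Lemma, first let $\sigma$ consist of finitely many weights $\sigma_j$ at points $z_j$. These points are the zeros of $G$. Put $\psi_j(x)=1/(x-z_j)$. The condition $G(z_j)=0$ says that $\int\psi_j\,da=0$. By partial fractions, different $\psi_j$ are then orthogonal in $L^2(a)$. The derivative of $G$ at $z_j$ gives $\int\psi_j^2\,da=1/\sigma_j$. Define
\[
f=\sum_{z_j>E}\sigma_j\psi_j,\qquad g=\sum_{z_j\le E}\sigma_j\psi_j,\qquad u(x)=x-\xi-g(x).
\]
Since $1/G$ vanishes at the atoms of $a$, we have
\begin{equation}
u=f\ \text{ on the support of }a,\qquad
\int f^2da=\sigma(x>E),\qquad\int g^2da=V-\sigma(x>E).\label{fg}
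\end{equation}
The function $f$ is nonincreasing on $x\le E$, and $u'\ge1$ on $x>E$. For $y>E$ we shall also use
\begin{equation}
v(x)=\frac{u(x)-u(y)}{x-y}=1+\sum_{z_j\le E}\frac{\sigma_j\psi_j(x)}{y-z_j},\qquad\int v\,da=1 .\label{v}
\end{equation}

For (a), let $q=a(x\le E)$; the case $q=0$ is trivial. On atoms $x,x'\le E$ we have $g=x-\xi-f$, so $|g(x)-g(x')|\ge|x-x'|$. Conditioned on $x\le E$, the variance of $g$ is thus at least that of $x$. Hence
\[
V-\sigma(x>E)\ge\int_{x\le E}g^2da\ge\int_{x\le E}(x-\xi)^2da-\frac1q\Big[\int_{x\le E}(x-\xi)\,da\Big]^2 .
\]
The bracket is the covariance of $x$ with the indicator of $x\le E$, so its square is at most $q(1-q)V$. This gives Eq.~(\ref{one}). Equality occurs when $a$ has two atoms and $E$ lies between the lower atom and the zero of $G$.

For (b), take $E=0$ and $y=\zeta D$. Then $v(0)=1/\zeta$, so $u(y)-u(0)=D$. Equation~(\ref{rep}) gives $D=f(0)-u(0)$, and therefore $u(y)=f(0)$. On atoms $x\le0$ we get $v(x)=[f(x)-f(0)]/(x-y)\le0$. For $x>0$ we have $v(x)\le v(0)$. Thus $1=\int v\,da\le a(x>0)/\zeta$.

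For general $\sigma$, keep $\xi$ fixed and approximate by finitely many atoms, so that $\sigma$ and $\sigma/|x|$ converge weakly on each half-line. Then $D$, $\zeta$ and $G$ converge, and $a$ converges weakly. It follows that $a(x\ge0)\ge\zeta$. There is no atom at zero, because $G(i0)=-\alpha/D$ is finite. This proves the Lemma.

We turn to the electron side of Theorem 1. Let ${\cal L}X=[X,H]$. For fermionic operators with a spin index put
\[
(X,Y)_+=\tfrac12\sum_s\langle Y_sX_s^\dagger\rangle,\qquad
(X,Y)=\tfrac12\sum_s\langle\{Y_s,X_s^\dagger\}\rangle .
\]
The map ${\cal L}$ is symmetric for both forms. The corresponding spectral measures of ${\cal L}-\mu$ in the vector $\tilde c_{\bf k}$ are $\alpha a^+_{\bf k}$ and $\alpha a_{\bf k}$.

The operator $X_r={\cal L}^n\tilde c_r$ is odd, has norm at most $C_n$, and is supported within lattice distance $n$ of $r$. Only $|r|\le2n$ contributes to $\sum_re^{-i{\bf k}\cdot r}(X_0,X_r)$. Moreover $X_0^\dagger$ adds an electron to its support, so it annihilates all configurations with no hole there. This gives $(X_0,X_0)_+\le C_nc_h$. We conclude that
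\begin{equation}
\int(x+\mu)^{2n}da_{\bf k}\le C_n,\qquad
\overline{\int(x+\mu)^{2n}da^+_{\bf k}}\le C_nc_h .\label{mom}
\end{equation}
In particular $|\xi_{\bf k}+\mu|$ and all central moments of $a_{\bf k}$ are bounded. The integrand in Eq.~(\ref{one}) is therefore at most $C[1+(x+\mu)^2]$. Taking $E=0$ and using $a\le2a^+$ proves $\overline{S_+}\le Cc_h$.

A bound at each ${\bf k}$ needs more work, since the addition weight could be concentrated in small hole pockets. We show that this can happen only close to the Fermi level: for $\epsilon>0$ and $0<\eta\le1$,
\begin{equation}
a_{\bf k}(x>\eta)+\sigma_{\bf k}(x>\eta)\le C_\epsilon\,c_h^{1-\epsilon}\eta^{-2}.\label{unif}
\end{equation}
We use the fermionic Lieb--Robinson bound, Theorem 3.1(ii) of Ref.~\cite{nsy}. For a bounded, even, finite-range interaction and odd local operators with disjoint supports it gives
\[
\|\{X_{rs}(\tau),X_{0s}^\dagger\}\|\le C(e^{v_0|\tau|}-1)e^{-|r|},
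\]
with $C$ and $v_0$ independent of $L$. We need $n=0,1$, for which the supports are disjoint when $|r|>2$. As in Ref.~\cite{hk}, we combine this bound with a smooth filter.

Let $\chi$ be a smooth step rising from $0$ at $x=0$ to $1$ at $x=1$. Put $b_r=(X_0,\chi[({\cal L}-\mu)/\eta]X_r)$, so that
\[
\alpha\int\chi(x/\eta)(x+\mu)^{2n}da_{\bf k}=\sum_re^{-i{\bf k}\cdot r}b_r .
\]
The left side is nonnegative, so $|b_r|\le b_0\le Cc_h$ by Eq.~(\ref{mom}). Write $\chi'(x)=\int K(\tau)e^{-ix\tau}d\tau$, where $K$ decays faster than any power. Then
\[
\chi(x/\eta)=\int K(\eta\tau)\,\frac{1-e^{-ix\tau}}{i\tau}\,d\tau .
\]
For $|r|>2$ we have $(X_0,X_r)=0$, and hence
\[
|b_r|\le\int|K(\eta\tau)|\,|(X_0,X_r(\tau))|\,\frac{d\tau}{|\tau|} .
\]
Times $|\tau|\le|r|/2v_0$ contribute at most $Ce^{-|r|/2}$. Longer times contribute at most $C_l(\eta|r|)^{-l}$, for any $l>2$. We use $|b_r|\le Cc_h$ for $|r|\le3c_h^{-1/l}/\eta$ and these decay bounds beyond. This gives $\sum_r|b_r|\le C_lc_h^{1-2/l}\eta^{-2}$. Together with Eq.~(\ref{one}) it proves Eq.~(\ref{unif}).

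It remains to exclude a strong pole of $\Sigma$ in $[0,\eta]$. Write $\theta=1/3-2\epsilon$ and take $\eta=c_h^{1/3-\epsilon}$. The right side of Eq.~(\ref{unif}) is then $C\eta c_h^{2\epsilon}$. At least half of $a_{\bf k}$ lies within $\sqrt{2V_{\bf k}}$ of $\xi_{\bf k}$. For small $c_h$, at least a quarter of $a_{\bf k}$ lies both there and in $x\le\eta$. In particular $\xi_{\bf k}\le C$.

If $\xi_{\bf k}\le-c_h^{-\epsilon}$, then Eq.~(\ref{one}) with $E=0$ and a high central moment give $\sigma_{\bf k}(x>0)\le Cc_h$. Otherwise take $z=2\eta+i\eta$. For $x\le\eta$ we have ${\rm Re}\,(z-x)^{-1}\ge1/[2(2\eta-x)]$, which exceeds $\kappa c_h^\epsilon$ on the quarter just found. For $x>\eta$ we have ${\rm Re}\,(z-x)^{-1}\ge-1/(2\eta)$. Therefore
\[
{\rm Re}\,G({\bf k},z)/\alpha\ge\kappa c_h^\epsilon-Cc_h^{2\epsilon},
\]
and $|\alpha/G({\bf k},z)|\le Cc_h^{-\epsilon}$ for small $c_h$. On the other hand, Eq.~(\ref{rep}) gives ${\rm Im}[\alpha/G({\bf k},z)]\ge\sigma_{\bf k}([0,\eta])/(5\eta)$. Thus $\sigma_{\bf k}([0,\eta])\le C\eta c_h^{-\epsilon}=Cc_h^\theta$, which completes the proof of Eq.~(\ref{electron}).

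The hole side carries the rest of the total weight, $S_-=\pi V_{\bf k}/\alpha-S_+$, so we need the variance. Let
\[
(Q_i)_{ss'}=\{\tilde c_{is},\tilde c^\dagger_{is'}\}=\delta_{ss'}h_i+\tilde c^\dagger_{is'}\tilde c_{is}.
\]
With $d$ running over the four neighbor vectors, direct commutation gives
\begin{equation}
{\cal L}\tilde c_i=\sum_d\Big[-t\,Q_i\tilde c_{i+d}+\frac J2(Q_{i+d}-1)\tilde c_i\Big].\label{motion}
\end{equation}
After shifting the summation index in the hopping term, its Fourier transform becomes
\begin{equation}
({\cal L}+2J)\tilde c_{\bf k}=N^{-1/2}\sum_re^{-i{\bf k}\cdot r}Y_r,\qquad
Y_r=\sum_dw_d\,Q_{r+d}\tilde c_r,\qquad w_d=\frac J2-te^{-i{\bf k}\cdot d}.\label{Y}
\end{equation}
At $J=2t$ and ${\bf k}=0$ all $w_d$ vanish, and there is no damping at any doping. This is the known supersymmetry of the model \cite{susy}, so the exception $J=2t$ is necessary.

The first two moments involve only $(\tilde c_0,Y_r)$ and $(Y_0,Y_r)$ with $|r|\le2$. Each is the average of a bounded operator that conserves the electron number in a fixed cluster. Up to $O(c_h)$ we may therefore restrict it to configurations with no hole in the cluster. There the addition terms vanish, and so do the removal terms with $r\ne0$. Also $Q_d\tilde c_0=\tilde c_0P_{0d}$ and $\sum_s\tilde c^\dagger_{0s}\tilde c_{0s}=1$. As in the one-hole problem \cite{br}, the moments reduce to averages of spin permutations:
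\begin{equation}
V_{\bf k}=\langle B_0^\dagger B_0\rangle+O(c_h),\qquad B_r=\sum_dw_d(P_{r,r+d}-p_1).
\end{equation}

Write $B_0=B'+iB''$, with the Hermitian operators
\[
B'=\sum_eg_e(P_{0,e}+P_{0,-e}-2p_1),\qquad B''=t\sum_e\sin k_e\,(P_{0,e}-P_{0,-e}).
\]
Rotation by $\pi$ removes the cross terms between $B'$ and $B''$. Rotation by $\pi/2$ removes the $xy$ term in $\langle B''^2\rangle$. Three spins $1/2$ have no totally antisymmetric state, so on occupied sites
\begin{equation}
\{P_{ij},P_{jl}\}=P_{ij}+P_{jl}+P_{il}-1 .\label{three}
\end{equation}
Expanding now gives $\langle B'^2\rangle+\langle B''^2\rangle=W_{\bf k}+O(c_h)$, which proves Eq.~(\ref{hole}). Dropping $\langle B'^2\rangle$ gives
\begin{equation}
W_{\bf k}\ge t^2(\sin^2k_x+\sin^2k_y)(3-2p_1-p_3)-Cc_h .\label{low1}
\end{equation}

This bound is empty at the symmetry points of the zone. To cover them we use that neighboring $B_r$ do not commute. Choose the axis $e$ with the larger $|w_e|$, and call this value $w$. Then $w\ge|t-J/2|$ and $\|B_r\|\le8w$. The supports of $B_0$ and $B_{2e}$ share only the site $e$, so
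\[
[B_0,B_{2e}]=w^2[P_{0,e},P_{e,2e}].
\]
In the seminorm $\langle O^\dagger O\rangle^{1/2}$, the left side is at most $16w\langle B_0^\dagger B_0\rangle^{1/2}$. On occupied sites $P_{0,e}P_{e,2e}$ is a three-cycle, so the commutator on the right has modulus squared $2-\{P_{0,e},P_{e,2e}\}$. By Eq.~(\ref{three}),
\begin{equation}
W_{\bf k}\ge\frac{(t-J/2)^2}{256}(3-2p_1-p_3)-Cc_h .\label{low2}
\end{equation}

A saturated ferromagnet has $W_{\bf k}=0$, so the projection alone does not produce the asymmetry. Here we need $J>0$. At fixed electron number the energy does not exceed its infinite-temperature value. Hence $\langle H\rangle/N\le-J/2+Jc_h$. Each hopping term is at least $-t(h_i+h_j)$, so $\langle H\rangle/N\ge-4tc_h+J(p_1-1)$. It follows that $p_1\le1/2+(1+4t/J)c_h$. At $T=0$, comparison with a N\'eel configuration containing the same number of holes gives $p_1\le(2+4t/J)c_h$. Since $p_3\le1$, we get $3-2p_1-p_3\ge1-Cc_h$ in general, and $3-2p_1-p_3\ge2-Cc_h$ at $T=0$. Equations~(\ref{low1}) and (\ref{low2}) now prove Eq.~(\ref{Wlow}).

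The hole-side weight is not spread over a long tail. On the support of $a$ we have $(x-\xi)^2=V+\sum_j\sigma_j(z_j-\xi)\psi_j$, and therefore
\[
\int(x-\xi)^2d\sigma\le\int(x-\xi)^4da\le C .
\]
For $J\ne2t$ and small $c_h$, half of $S_-$ thus lies in an interval of length $O(t)$. The mean of $|{\rm Im}\Sigma|$ over that interval is of order $t$, at every ${\bf k}$.

We next prove Eq.~(\ref{sharp}), starting from a property of static vacancies. Let $E_J(I)$ be the lowest eigenvalue of $H_J$ with holes fixed on a set $I$. Let $b(I)$ count the bonds touching $I$, and let $I_0\subset I$ consist of the holes with no neighboring hole. We claim that
\begin{equation}
E_J(\emptyset)\le E_J(I)-\frac J4\,b(I)-\kappa_0J|I_0|\label{vac}
\end{equation}
for a numerical constant $0<\kappa_0\le1/8$.

After rotating one sublattice by $\pi$ about the $z$ axis, $H_J$ has nonpositive off-diagonal elements. It therefore has a ground state with nonnegative amplitudes (Marshall's sign rule \cite{marshall}). In this state $\langle S^x_jS^x_l\rangle\ge0$ on a common sublattice. For $i\in I_0$ and ${\bf M}_i=\sum_d{\bf S}_{i+d}$ we thus have $\langle(M^x_i)^2\rangle\ge1$.

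Fill each hole with a spin $S_i^z=m_i/2$, where the signs $m_i=\pm1$ are independent and unbiased. The mean energy becomes $E_J(I)-Jb(I)/4$. Select at least $|I_0|/41$ sites of $I_0$ with mutual distances above four. At each of them apply $\exp(i\vartheta m_iS^y_iM^x_i)$. These unitaries affect disjoint sets of bonds, and each changes the energy by
\[
-i\vartheta m_i\langle[S_i^yM_i^x,H_J]\rangle+O(J\vartheta^2).
\]
Bonds not containing $i$ give zero, since $\langle S^y_i\rangle=0$. The term $JS^z_iM^z_i$ gives zero, since $\langle S^x_i\rangle=0$. The term $JS^y_iM^y_i$ drops out on averaging over $m_i$. The term $JS^x_iM^x_i$ gives $-\vartheta J\langle(M^x_i)^2\rangle/2$. A small fixed $\vartheta>0$ proves Eq.~(\ref{vac}).

Now let $T=0$ and $c_{hh}=\langle h_0h_e\rangle$. The local addition spectrum $\nu=\alpha\overline{a^+_{\bf k}}$ has mass $c_h$ and is supported on $x\ge0$. Equation~(\ref{motion}) gives its first moment,
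\begin{equation}
\int x\,d\nu=-\langle H_t\rangle/N-J(c_h-c_{hh})-\mu c_h .\label{first}
\end{equation}
Comparison with the undoped ground state gives $\mu Nc_h\le E_J(\emptyset)-\langle H\rangle$. Since $H_J$ conserves the hole positions, $\langle H_J\rangle\ge\langle E_J(I)\rangle$. Also $\langle b(I)\rangle=N(4c_h-2c_{hh})$ and $\langle|I_0|\rangle\ge N(c_h-4c_{hh})$. With Eq.~(\ref{vac}) we obtain
\[
\int x\,d\nu\ge\tfrac12Jc_{hh}+\kappa_0J(c_h-4c_{hh})\ge\kappa_0Jc_h .
\]
Equation~(\ref{first}) also implies $\mu\le4t$, while $\xi_{\bf k}\le C$ implies $\mu\ge-C$. Hence $\int x^2d\nu\le Cc_h$ by Eq.~(\ref{mom}). Fix now $\eta=\min\{1,\kappa_0J/4\}$. The Schwarz inequality gives
\[
\kappa_0Jc_h\le2\eta c_h+[Cc_h\,\nu(x>2\eta)]^{1/2},
\]
so that $\nu(x>2\eta)\ge\kappa c_h$.

To transfer this weight to $\sigma$, use Eq.~(\ref{fg}) with $E=\eta$. Suppose that $u(3\eta/2)<0$ at some ${\bf k}$. Then $u(y)=0$ for some $y>3\eta/2$. The function in Eq.~(\ref{v}) obeys $\int v^2da\le1+4V/\eta^2$, and $|v|\le2|f|/\eta$ on atoms $x\le\eta$. Therefore
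\[
1=\int v\,da\le\frac2\eta\,\sigma(x>\eta)^{1/2}+\big[a(x>\eta)(1+4V/\eta^2)\big]^{1/2}.
\]
By Eq.~(\ref{unif}) this is impossible for small $c_h$. So $u(3\eta/2)\ge0$ at every ${\bf k}$, and $f=u\ge\eta/2$ on atoms $x>2\eta$. Hence $\sigma_{\bf k}(x>\eta)\ge(\eta^2/4)\,a_{\bf k}(x>2\eta)$. The zone average gives Eq.~(\ref{sharp}) and completes the proof of Theorem 1.

We come to the quasiparticle weight and the MFL law. Consider any weak limit $L\to\infty$ of the $T=0$ spectra, at arbitrary doping $0<c_h<1$. The addition sum rule and Fatou's lemma give $\overline{a_{\bf k}(x>0)}\le c_h/\alpha$. Let ${\cal U}$ be a set of momenta outside the FS, in the sense that $\int\sigma_{\bf k}(dx)/|x|<\infty$ and $D_{\bf k}=\alpha\Sigma({\bf k},0)>0$. Let it cover a fraction $\phi>0$ of the zone, and write $[\,\cdot\,]_{\cal U}$ for the average over it. The whole exterior of a FS obeying the Luttinger theorem has $\phi=(1+c_h)/2$.

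{\it Theorem 2.} The renormalization factor computed from the hole side alone satisfies
\begin{equation}
[Z^-_{\bf k}]_{\cal U}\le\frac{c_h}\phi,\qquad
\frac1{Z^-_{\bf k}}=\frac1\alpha+\frac1\pi\int_{\omega<0}\frac{|{\rm Im}\Sigma|}{\omega^2}\,d\omega .\label{Z}
\end{equation}
Suppose further that $|{\rm Im}\Sigma|\le\gamma|\omega|$, as measures, for $-\Omega\le\omega\le0$ and ${\bf k}\in{\cal U}$. Let $R=\alpha\phi/c_h\ge1$ and $\Lambda=[\ln(1+\Omega/D_{\bf k})]_{\cal U}<\infty$. Then
\begin{equation}
\gamma\ge\frac{(\pi/\alpha)(R-1)-[S_-]_{\cal U}/\Omega^2}{\ln R+\Lambda}.\label{slope}
\end{equation}

Indeed, Eq.~(\ref{two}) and the sum rule give $[\zeta_{\bf k}]_{\cal U}\le1/R$. Since $Z^-_{\bf k}\le\alpha\zeta_{\bf k}$, this proves Eq.~(\ref{Z}). Splitting the integral in Eq.~(\ref{two}) at $-\Omega$ and using $\zeta\le1$, we find
\[
\frac1{\zeta_{\bf k}}\le1+\frac{\alpha S_-({\bf k})}{\pi\Omega^2}
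+\frac{\alpha\gamma}\pi\Big[\ln\frac1{\zeta_{\bf k}}+\ln\Big(1+\frac\Omega{D_{\bf k}}\Big)\Big].
\]
This shows that $R'=[1/\zeta_{\bf k}]_{\cal U}$ is finite. By Jensen's inequality $R'\ge R$, and Eq.~(\ref{slope}) holds with $R'$ in place of $R$. Its right side increases with $R\ge1$, because $\ln R\ge1-1/R$. This proves Theorem 2.

For a Luttinger FS the right side of Eq.~(\ref{Z}) is $2c_h/(1+c_h)$. Reference~\cite{jp} obtained this value as a bound on the jump of the momentum distribution, under assumptions on the shape of that distribution. Here it bounds the averaged zero-frequency factor without those assumptions, and the hole side must supply the whole reduction by itself. Explicitly, the exterior average of $(\alpha/\pi)\int_{\omega<0}|{\rm Im}\Sigma|\omega^{-2}d\omega$ is at least $R-1=(1-c_h)^2/(4c_h)$. This equals $169/192$ at $c_h=3/16$ and $16/9$ at $c_h=2/18$.

Equation~(\ref{slope}) restricts the coexistence of a large FS with MFL damping. Let $c_h\to0$ at fixed $\phi$, with $\Lambda=O(\ln(1/c_h))$. This allows $\Sigma({\bf k},0)$ to vanish like any power of $c_h$. At fixed $\Omega$ the slope must then obey $\gamma\ge\kappa/[c_h\ln(1/c_h)]$. On the other hand, $S_-\le Ct^2$ by Eq.~(\ref{mom}), so an exactly linear law on $[-\Omega,0]$ has slope at most $2Ct^2/\Omega^2$. Inserting this value in Eq.~(\ref{slope}) gives
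\begin{equation}
\Omega\le Ct\sqrt{c_h\ln(1/c_h)} .
\end{equation}
Under these conditions, a linear law over a window of order $t$ cannot persist to low doping on any fixed fraction of the zone outside the FS. The growth of low-energy hole damping agrees with the quasi-pole at negative frequency found in infinite dimensions \cite{zitko}.

We close with the bearing of these results on cuprates. Within the model, Eq.~(\ref{hole}) makes the integrated photoemission damping a measure of short-range spin correlations. At $T=0$ and ${\bf k}=(\pi/2,\pi/2)$ it gives $S_-\ge8\pi t^2-O(t^2c_h^\theta)$, in line with a damping of several $t$ over a range of several $t$ \cite{jp}. The proofs of Eq.~(\ref{electron}) and of Theorem 2 use only the projection and the finite range of $H$, so they also apply with a next-neighbor hopping $t'$. Two questions remain open. We have not optimized $c_0$, and do not claim that Theorem 1 reaches the concentrations studied in Ref.~\cite{jp}, although the Lemma and Theorem 2 apply there. The linear law reported near and inside the FS at those concentrations is neither proved nor excluded here.

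\end{document}
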